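\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\pr}{\par\vspace{3mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\w}{\tilde{\omega}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}

\title{Modular invariance of intertwining operators\\ by Schur's lemma}
\author{Claude}
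\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Miyamoto's theorem that, for a
rational vertex operator algebra and a module $U$ satisfying condition
$C_{[2,0]}$, the one point functions on the torus are spanned by the traces
of intertwining operators of type $\binom{W}{U\ W}$. The intertwining
operators are read off from the $q$-expansion by Schur's lemma. We use no
Zhu algebra, no fusion rule theorem, no recursion for two point traces and no
factorization theorem.
\end{abstract}

\section{Introduction}

Let $V$ be a rational vertex operator algebra of central charge $c$, with
irreducible modules $W^1,\dots,W^r$. Zhu \cite{Zh} showed, under a finiteness
condition, that the traces of vertex operators on the $W^k$ span a space which
is stable under $SL(2,\Z)$; see also \cite{DLM2}. Miyamoto \cite{Mi} replaced
the vertex operators by intertwining operators $I$ of type
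$\binom{W^k}{U\ W^k}$, for a fixed module $U$. His main theorem
\cite[Theorem 4.15]{Mi} says that if $U$ satisfies condition $C_{[2,0]}$, then
the functions
$$S^I(u,\tau)=\tr_{|W^k}o^I(u)q^{L(0)-c/24}\qquad(q=e^{2\pi i\tau})$$
span the space $C_1(U)$ of one point functions on the torus. Since $C_1(U)$ is
modular invariant \cite[Theorem 5.1]{Mi}, this produces vector valued modular
forms whose weights need not be integers.

The proof in \cite{Mi} first derives the relations satisfied by $S^I$ from a
recursion for two point traces. It then takes the leading coefficient of a one
point function, writes it as a sum of traces on the bimodule $A(U)$ over Zhu's
algebra, lifts these to intertwining operators by the fusion rule theorem of
Frenkel, Zhu and Li \cite{FZ,Li1}, subtracts, and repeats. The extensions in
\cite{Y,H1,H2} also pass through associative algebras and their bimodules.
Recently Gao and Liu \cite{GL} proved, for simple $V$ of CFT type, that the
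traces give a basis, and they removed Miyamoto's assumptions that $U$ be
irreducible and generated by Virasoro primary vectors. They count dimensions,
using factorization and local freeness of conformal blocks \cite{DGT} together
with the fusion rule theorem.

Our aim is a proof which needs none of these tools. The model is the fact that
a central element of a product of matrix algebras is a combination of the
identity matrices. The dual space $U^*$ contains a subspace $D(U)$ on which the
modes of $V$ act from both sides. One lemma on the Weierstrass function shows
that the relations defining $C_1(U)$ are \emph{equivalent} to two statements:
the family of $q$-coefficients is central, and $q\frac{d}{dq}$ acts on the
series as $L(0)-c/24$. Both are evident for a trace. Conversely, Schur's lemma
turns a central family into intertwining operators in one step. We obtain
Miyamoto's theorems (Theorems \ref{main} and \ref{modular}) in the sharper form
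found by Gao and Liu, without assuming that $V$ is simple or of CFT type.

Two of the ideas come from earlier work. The space $D(U)$ is a version of Li's
regular representation \cite{Li2}. Li used that representation to reprove the
fusion rule theorem \cite{Li3}, and the introduction of \cite{Li2} proposes to
relate it to modular invariance. We prove directly the part of his theory that
we need. The plan of showing that all $q$-coefficients lie in such a space, are
central, and satisfy an $L(0)$-equation is that of the sewing-factorization
theorem of Gui and Zhang \cite{GZ}, which is the closest work to ours. They
treat $C_2$-cofinite, possibly irrational, $V$ in every genus, by means of dual
fusion products and global sections of sheaves of vertex operator algebras on
families of curves. What we add is that for the torus these three steps, and
also their converse, reduce to the elementary Lemma \ref{elliptic}, with no
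cofiniteness assumption. Apart from the standard formalism recalled in Section
2.1, the proof quotes only classical facts on elliptic functions and on regular
singular points.

\section{Preliminary results}

\subsection{Vertex operator algebras}

Let $(V,Y,\1,\omega)$, $V=\bigoplus_{n\ge0}V_n$, be a vertex operator algebra.
A \emph{weak module} is a space $M$ with operators
$Y(a,x)=\sum_n a(n)x^{-n-1}\in\Hom(M,M((x)))$, linear in $a\in V$, which
satisfy $Y(\1,x)=1$ and the Jacobi identity. We use that identity in the
following equivalent form (see \cite[\S5.1]{FB}, \cite[Ch.~4]{LL}). For
$a,b\in V$ and $w\in M$, the series
\begin{equation}\label{duality}
Y(a,x)Y(b,y)w,\qquad Y(b,y)Y(a,x)w,\qquad Y(Y(a,x-y)b,y)w
\end{equation}
are the expansions in $M((x))((y))$, $M((y))((x))$ and $M((y))((x-y))$ of one
element of $M[[x,y]][x^{-1},y^{-1},(x-y)^{-1}]$. If $N\ge0$ and $a(n)b=0$ for
$n\ge N$, the first two series agree after multiplication by $(x-y)^N$.

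For homogeneous $a$ we write $a_n=a(\wt(a)-1+n)$ for the mode which lowers
weights by $n$, and we extend this notation linearly. A weak module is
\emph{$\N$-graded} if $M=\bigoplus_{j\ge0}M(j)$ with
$a_nM(j)\subseteq M(j-n)$.

We always assume that $V$ is \emph{rational} in Zhu's sense: every $\N$-graded
weak module is a direct sum of copies of finitely many inequivalent irreducible
modules $W^1,\dots,W^r$, and each $W^k$ is the sum of finite dimensional
$L(0)$-eigenspaces $W^k_\la$, $\la\in h_k+\N$.\footnote{The finiteness
statements follow from complete reducibility \cite{DLM1}. The definition of a
module printed in \cite{Mi} includes finite dimensional $L(0)$-eigenspaces, but
the theorems of Zhu and Li on which the proof there rests take rationality in
the present, standard sense, and we read the hypothesis accordingly.}
We fix a module $U=\bigoplus_{n\ge0}U_{h+n}$, $h\in\C$, graded by the
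eigenvalues of $L(0)$. Any irreducible module is allowed.

\begin{lmm}\label{socle}
Let $w$ be a vector in a weak module. Suppose that there is $m\ge0$ such that
$a_nw=0$ for all $a\in V$ and $n>m$. Then $w$ lies in a sum of submodules, each
isomorphic to some $W^k$.
\end{lmm}

\pr
Put $M(j)=\{a_{m-j}w:a\in V\}$, which is zero for $j<0$. By associativity,
$a(i)b(j)w$ is a linear combination of vectors $(a(s)b)(t)w$ with $s+t=i+j$
\cite[Proposition 4.5.7]{LL}. Hence $a_nM(j)\subseteq M(j-n)$. The external
direct sum of the $M(j)$ is therefore an $\N$-graded weak module, and it maps
onto a submodule containing $w=\1_0w$.
\prend

Zhu's second vertex operators, on $V$ and on $U$, are
$$Y[a,z]=e^{z\wt(a)}Y(a,e^z-1)=\sum_n a[n]z^{-n-1}.$$
Put $\w=\omega-\frac{c}{24}\1$ and $L[n]=\w[n+1]$. We need the following facts
\cite[\S4.2]{Zh}. We have $Y[L[-1]a,z]=\frac{d}{dz}Y[a,z]$. The spaces $V$ and
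$U$ are the sums of the $L[0]$-eigenspaces $V_{[p]}$ $(p\in\N)$ and $U_{[k]}$
$(k\in h+\N)$. Finally $\w\in V_{[2]}$, and
$a[n]U_{[k]}\subseteq U_{[k+p-n-1]}$ for $a\in V_{[p]}$.

\begin{dfn}
Let $C_{[2,0]}(U)$ be the span of all $a[-2]u$ and $a[0]u$ with $a\in V$,
$u\in U$. Condition $C_{[2,0]}$ means that $C_{[2,0]}(U)$ has finite
codimension in $U$.
\end{dfn}

Set $R=\C[x,x^{-1},(x-1)^{-1}]$, and let $\iota_0,\iota_1,\iota_\infty$ denote
Laurent expansion at $0,1,\infty$. Let $W$ be one of the $W^k$, let
$W'=\bigoplus_\la W_\la^*$, and let $\CI(W)$ be the space of intertwining
operators of type $\binom{W}{U\ W}$. The Jacobi identity for $I(u,y)$,
evaluated at $y=1$, says that for $a\in V$, $u\in U$, $w\in W$, $w'\in W'$
there is $f\in R$ with
\begin{equation}\label{inter}
\begin{aligned}
\iota_0f&=\pair{w',I(u,1)Y(a,x)w},\\
\iota_1f&=\pair{w',I(Y(a,x-1)u,1)w},\\
\iota_\infty f&=\pair{w',Y(a,x)I(u,1)w}.
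\end{aligned}
\end{equation}
Conversely, a trilinear form $\pair{w',I(u,1)w}$ with this property comes from
a unique $I\in\CI(W)$ (cf.\ \cite{FHL,HL}). Indeed, on homogeneous vectors one
must put $\pair{w',I(u,y)w}=y^{\wt(w')-\wt(u)-\wt(w)}\pair{w',I(u,1)w}$. The
Jacobi identity follows from (\ref{inter}) on replacing $x$ by $x/y$. Its
special case $[L(0),I(u,y)]=I(L(0)u,y)+yI(L(-1)u,y)$ then gives the
$L(-1)$-derivative property.

\subsection{The regular representation}

The next definition records what (\ref{inter}) says about the linear form
$u\mapsto\pair{w',I(u,1)w}$.

\begin{dfn}
Let $D=D(U)$ be the space of $\psi\in U^*$ with the following property. For
each $a\in V$ there is $m\ge0$ such that, for all $u\in U$,
$$\pair{\psi,Y(a,x-1)u}=\iota_1f_\psi(a,u;x)$$
for a function $f_\psi(a,u;x)\in R$ with poles of order at most $m$ at $0$ and
$\infty$. For $\psi\in D$ define $Y^0(a,x)\psi\in U^*((x))$ and
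$Y^\infty(a,x)\psi\in U^*((x^{-1}))$ by
$$\pair{Y^\alpha(a,x)\psi,u}=\iota_\alpha f_\psi(a,u;x)\qquad(\alpha=0,\infty).$$
\end{dfn}

We write the modes of $Y^0$ on the left and those of $Y^\infty$ on the right:
$$x^{\wt(a)}Y^0(a,x)\psi=\sum_n(a_n\psi)x^{-n},\qquad
x^{\wt(a)}Y^\infty(a,x)\psi=\sum_n(\psi a_n)x^{-n}.$$

\begin{prn}[cf.\ \cite{Li2}]\label{regular}
$(D,Y^0)$ is a weak $V$-module, and each map $\psi\mapsto\psi a_n$ is an
endomorphism of this module.
\end{prn}

\pr
Fix $\psi\in D$ and $a,b\in V$. Take $m$ as in the definition for both $a$ and
$b$, and $N\ge0$ with $a(n)b=0$ for $n\ge N$. Given $u\in U$, take $l\ge0$ with
$a(n)u=b(n)u=0$ for $n\ge l$, and set
$\Delta=(x-y)^N(xy)^m(x-1)^l(y-1)^l$. Then
\begin{equation}\label{poly}
p:=\Delta\,\pair{\psi,Y(a,x-1)Y(b,y-1)u}=\Delta\,\pair{\psi,Y(b,y-1)Y(a,x-1)u}
\end{equation}
lies in $\C[[x-1,y-1]]$. By the first expression, the coefficient of any power
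of $y-1$ in $p$ is an element of $R$ with no pole at $0$ and a pole of order at
most $N+2m+l$ at $\infty$. It has no pole at $1$, so it is a polynomial of
degree at most $N+2m+l$. The second expression gives the same bound in $y$.
Thus $p$ is a polynomial. We put $F=p/\Delta$.

Write $\iota^x_\alpha\iota^y_\beta F$ for the result of expanding $F$ at
$y=\beta$ and then expanding each coefficient at $x=\alpha$. If
$\alpha\ne\beta$, the diagonal $x=y$ misses the point $(\alpha,\beta)$, and so
\begin{equation}\label{swap}
\iota^x_\alpha\iota^y_\beta F=\iota^y_\beta\iota^x_\alpha F.
\end{equation}
The second expression in (\ref{poly}) shows that
$\iota^x_1F=\sum_nf_\psi(b,a(n)u;y)(x-1)^{-n-1}$. Hence, for $\beta=0,\infty$,
$$\pair{Y^\beta(b,y)\psi,Y(a,x-1)u}=\iota^y_\beta\iota^x_1F
=\iota^x_1\iota^y_\beta F.$$
On expanding $(x-y)^{-N}$ we see that the coefficient of $y^j$ in
$\iota^y_\beta F$ lies in $R$ and has poles of order at most $N+2m+|j|$ at $0$
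and $\infty$. This bound does not depend on $u$. Therefore the coefficients of
$Y^\beta(b,y)\psi$ lie in $D$, and for $\alpha,\beta\in\{0,\infty\}$ we have
\begin{equation}\label{two}
\begin{aligned}
\pair{Y^\alpha(a,x)Y^\beta(b,y)\psi,u}&=\iota^x_\alpha\iota^y_\beta F,\\
\pair{Y^\beta(b,y)Y^\alpha(a,x)\psi,u}&=\iota^y_\beta\iota^x_\alpha F,
\end{aligned}
\end{equation}
the second by the symmetry of (\ref{poly}). By (\ref{swap}), $Y^0$ commutes
with $Y^\infty$.

Finally expand $F=\sum_nF_n(y)(x-y)^{-n-1}$ along the diagonal. By
(\ref{duality}) for $U$, in the variables $x-1$ and $y-1$, we have
$\iota_1F_n=\pair{\psi,Y(a(n)b,y-1)u}$. So $F_n=f_\psi(a(n)b,u;y)$, and
$$\pair{Y^0(Y(a,x-y)b,y)\psi,u}=\sum_n(\iota_0F_n)(x-y)^{-n-1}.$$
This and (\ref{two}) with $\alpha=\beta=0$ are the three expansions of $F$ at
the origin. Since $(x-y)^N(xy)^mF\in\C[[x,y]]$ with $N,m$ independent of $u$,
the axiom (\ref{duality}) holds for $Y^0$. Clearly $Y^0(\1,x)=1$.
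\prend

For $w'\in W'$ put $w'a_n=w'\circ a_n$. We call a linear map
$\Phi:W\otimes W'\to D$ a \emph{bimodule map} if
$$\Phi(a_nw\otimes w')=a_n\Phi(w\otimes w'),\qquad
\Phi(w\otimes w'a_n)=\Phi(w\otimes w')a_n.$$
Condition (\ref{inter}) says precisely that the formula
\begin{equation}\label{Phi}
\pair{\Phi_I(w\otimes w'),u}=\pair{w',I(u,1)w}
\end{equation}
defines a bimodule map. (The orders of the poles of $f$ at $0$ and $\infty$ are
bounded in terms of $a,w,w'$.) Thus $I\mapsto\Phi_I$ is a bijection from
$\CI(W)$ onto the space of bimodule maps.

\subsection{Elliptic functions}

We normalize the Eisenstein series as in \cite{Mi}:
$$E_{2k}=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{n\ge1}
\frac{n^{2k-1}q^n}{1-q^n}\qquad(k\ge1),$$
where the $B_{2k}$ are the Bernoulli numbers. In $\C[[q]]((z))$ put
$$\zeta=z^{-1}-\sum_{k\ge1}E_{2k}z^{2k-1},\qquad
P=-\zeta'=z^{-2}+\sum_{k\ge1}(2k-1)E_{2k}z^{2k-2}.$$
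Derivatives and residues are taken with respect to $z$. The series $P-E_2$ is
the Weierstrass function of the lattice $2\pi i(\Z+\Z\tau)$, and its
$q$-expansion \cite[Ch.~4]{La} reads
\begin{equation}\label{Pq}
P=\frac{x}{(x-1)^2}+\sum_{n\ge1}\frac{nq^n}{1-q^n}(x^n+x^{-n}),\qquad x=e^z.
\end{equation}

We regard $R$ as a subring of $\C((z))$ by $x=e^z$. Suppose that
$G\in\C[[q]]((z))$ and that the coefficient of every power of $q$ in $G$ lies
in $R$. Expanding these coefficients, we get
$$\iota_0G=\sum_ng_nx^{-n},\qquad\iota_\infty G=\sum_n\tilde g_nx^{-n}
\qquad(g_n,\tilde g_n\in\C[[q]]).$$
We call such a $G$ \emph{periodic} if $g_n=q^n\tilde g_n$ for all $n\in\Z$.
This is the formal version of $G(qx)=G(x)$.

\begin{lmm}\label{elliptic}
For $G\in\C[[q]]((z))$ the following are equivalent.\\
{\rm(a)} $\Res G=0$, and $\Res P^{(j)}G=0$ for all $j\ge0$.\\
{\rm(b)} $G$ is a finite $\C[[q]]$-linear combination of $1,P,P',P'',\dots$.\\
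{\rm(c)} $G$ is periodic.\\
If they hold, then the coefficient of $q^j$ in $G$ has poles of order at most
$j$ at $x=0$ and $x=\infty$, and $g_0=\Res\zeta G$.
\end{lmm}

\pr
An elliptic function with poles only on its lattice has residue zero, so (b)
implies (a). By (\ref{Pq}),
$$\iota_0P=\sum_{n\ge1}\frac{n(x^n+q^nx^{-n})}{1-q^n},\qquad
\iota_\infty P=\sum_{n\ge1}\frac{n(q^nx^n+x^{-n})}{1-q^n}.$$
So $P$ is periodic. As $\frac{d}{dz}=x\frac{d}{dx}$, so are its derivatives,
and (b) implies (c).

Now assume (a) or (c). In either case $\Res G=0$, since under (c) the residue
theorem for $G\,dx/x$ gives $\Res G=\tilde g_0-g_0=0$. The principal part of
$P^{(j)}$ is $(-1)^j(j+1)!\,z^{-j-2}$. After subtracting a series of type (b)
we may therefore assume that $G\in z\C[[q]][[z]]$, and we must show that $G=0$.
Under (a), a lowest term $gz^s\ne0$ of $G$ would give
$\Res P^{(s-1)}G=\pm s!\,g\ne0$, which is impossible. Under (c), the
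coefficients of $G$ have no pole at $x=1$, so they are Laurent polynomials in
$x$ and $g_n=\tilde g_n$. Then $g_n=0$ for $n\ne0$. So $G$ does not depend on
$z$, and $G=0$.

It is enough to check the last two assertions for $G=1$ and $G=P^{(j)}$. The
bound is visible in (\ref{Pq}). For $G=1$ we have $g_0=1=\Res\zeta$. For
$G=P^{(j)}$ we have $g_0=0$, while $\Res\zeta P=-\frac12\Res(\zeta^2)'=0$ and
$\Res\zeta P^{(j)}=\Res PP^{(j-1)}=0$ for $j\ge1$.
\prend

\section{Trace functions}

This section is algebraic and does not use condition $C_{[2,0]}$. By a
\emph{formal series} we mean a finite sum $S$ of terms $\tau^jq^\mu T$, where
$j\in\N$, $\mu\in\C$ and $T\in U^*[[q]]$. We collect terms so that the pairs
$(j,\mu+\Z)$ are distinct. We also write
$$S=\sum_{\la\in\C}\vp_\la\,q^{\la-c/24},\qquad\vp_\la\in U^*[\tau],$$
and we denote the value of $S$ on $u\in U$ by $S(u)$. The operator
$\theta=\frac{1}{2\pi i}\frac{d}{d\tau}$ acts termwise, with
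$\theta q^\mu=\mu q^\mu$. We consider the following equations, for all
$a\in V$ and $u\in U$:
\begin{gather}
S(a[0]u)=0,\qquad
S(a[-2]u)+\sum_{k\ge2}(2k-1)E_{2k}S(a[2k-2]u)=0,\label{C3}\\
\theta S(u)=S(L[-2]u)-\sum_{k\ge1}E_{2k}S(L[2k-2]u).\label{C4}
\end{gather}

\begin{prn}\label{central}
A formal series $S$ satisfies {\rm(\ref{C3})} if and only if every $\vp_\la$
lies in $D[\tau]$ and
\begin{equation}\label{cent}
a_n\vp_\la=\vp_{\la-n}a_n\qquad(a\in V,\ n\in\Z,\ \la\in\C).
\end{equation}
In that case, it satisfies {\rm(\ref{C4})} if and only if
\begin{equation}\label{weight}
(L(0)-\la)\vp_\la=\theta\vp_\la\qquad(\la\in\C).
\end{equation}
\end{prn}

\pr
Both sides of the first equivalence are conditions on each term
$\tau^jq^\mu T$ separately. Put $G_{a,u}=\pair{T,Y[a,z]u}\in\C[[q]]((z))$. Then
(\ref{C3}) for $T$ says that $\Res G_{a,u}=\Res PG_{a,u}=0$ for all $a,u$.
Since $G_{L[-1]a,u}=G_{a,u}'$, integration by parts shows that this is
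equivalent to condition (a) of Lemma \ref{elliptic} for all $G_{a,u}$. On the
other hand, for homogeneous $a$,
$$G_{a,u}=x^{\wt(a)}\pair{T,Y(a,x-1)u}.$$
In view of the bound on poles in Lemma \ref{elliptic}, condition (c) for all
$G_{a,u}$ is therefore equivalent to $T\in D[[q]]$ and $a_nT=q^n\,Ta_n$.
Comparing coefficients gives (\ref{cent}).

The formula $g_0=\Res\zeta G$, applied to each term of $S$, now gives
$$(a_0S)(u)=S(a[-1]u)-\sum_{k\ge1}E_{2k}S(a[2k-1]u).$$
For $a=\w$ this is the right side of (\ref{C4}), and $\w_0=L(0)-c/24$. So
(\ref{C4}) says that $\theta S=(L(0)-c/24)S$, which is (\ref{weight}).
\prend

For $I\in\CI(W)$, let $o^I(u)$ be the weight preserving part of $I(u,1)$. Let
$\pi_\la\in W_\la\otimes W_\la^*$ correspond to the identity map of $W_\la$. By
(\ref{Phi}), the trace function $S^I(u)=\tr_{|W}o^I(u)q^{L(0)-c/24}$ is the
formal series
\begin{equation}\label{trace}
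S^I=\sum_\la\Phi_I(\pi_\la)\,q^{\la-c/24}.
\end{equation}

\begin{thm}\label{formal}
The map $(I_1,\dots,I_r)\mapsto\sum_kS^{I_k}$ is an isomorphism from
$\bigoplus_k\CI(W^k)$ onto the space of formal series satisfying
{\rm(\ref{C3})} and {\rm(\ref{C4})}.
\end{thm}

\pr
Both $a_n\Phi_I(\pi_\la)$ and $\Phi_I(\pi_{\la-n})a_n$ equal the image under
$\Phi_I$ of the map $a_n:W_\la\to W_{\la-n}$, viewed as an element of
$W_{\la-n}\otimes W_\la^*$. Also $L(0)\Phi_I(\pi_\la)=\la\Phi_I(\pi_\la)$. By
Proposition \ref{central}, $S^I$ satisfies (\ref{C3}) and (\ref{C4}).

Conversely, let $S$ satisfy these equations. Put $B^k=\Hom_V(W^k,D)$. By
Schur's lemma, evaluation identifies
$$M=\bigoplus_kW^k\otimes B^k$$
with the sum of all submodules of $D$ isomorphic to some $W^k$. By Proposition
\ref{regular}, the map $\psi\mapsto\psi a_n$ acts on $B^k$ by composition. We
write this action as $f\mapsto fa_n$, so that $(w\otimes f)a_n=w\otimes fa_n$.

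For fixed $\la$ we have $\vp_{\la-n}=0$ for large $n$. By (\ref{cent}) and
Lemma \ref{socle}, it follows that $\vp_\la\in M[\tau]$. As $\vp_\la$ is a
polynomial in $\tau$, (\ref{weight}) shows that a power of $L(0)-\la$ kills it.
But $L(0)$ is diagonalizable on $M$, so both sides of (\ref{weight}) vanish.
Thus $\vp_\la$ is independent of $\tau$ and lies in
$\bigoplus_kW^k_\la\otimes B^k$. Since $\dim W^k_\la<\infty$, there are unique
linear maps $\sigma_k:(W^k)'\to B^k$ such that
\begin{equation}\label{sigma}
\vp_\la=\sum_k(1\otimes\sigma_k)(\pi^k_\la)\qquad\mbox{for all }\la,
\end{equation}
where $\pi^k_\la$ is $\pi_\la$ for $W^k$. Pairing the $k$-th component of
(\ref{cent}) with $w'\in(W^k_{\la-n})^*$ gives
$$\sigma_k(w'a_n)=\sigma_k(w')a_n.$$
Hence $1\otimes\sigma_k:W^k\otimes(W^k)'\to D$ is a bimodule map. It equals
$\Phi_{I_k}$ for some $I_k\in\CI(W^k)$, and $S=\sum_kS^{I_k}$ by (\ref{trace})
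and (\ref{sigma}).

Every bimodule map $\Phi$ has the form $1\otimes\sigma$, with
$\sigma(w')=\Phi(\,\cdot\otimes w')$. So the uniqueness of the $\sigma_k$ shows
that $S$ determines the $I_k$.
\prend

\section{The space of one point functions on the torus}

Let $\CH$ be the upper half-plane.

\begin{dfn}
$C_1(U)$ is the space of functions $S:U\times\CH\to\C$ which are linear in $u$,
holomorphic in $\tau$, and satisfy {\rm(\ref{C3})} and {\rm(\ref{C4})}.
\end{dfn}

This is the space of \cite{Mi}. Condition (C1) there is holomorphy, (C2)
extends $S$ linearly to $\C[E_4,E_6]\otimes U$, and (C3) and (C4) are
(\ref{C3}) and (\ref{C4}). It remains to identify holomorphic solutions with
formal ones. For this we use Zhu's finiteness argument, arranged as a first
order system as in \cite{GZ,GL}.

\begin{lmm}\label{finite}
Suppose that $U$ satisfies condition $C_{[2,0]}$, and let $e_1,\dots,e_d$ be
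$L[0]$-homogeneous vectors spanning $U$ modulo $C_{[2,0]}(U)$. For each
$u\in U$ there are functions $f_1,\dots,f_d$, holomorphic on $|q|<1$, such that
$$S(u)=\sum_jf_j(q)S(e_j)$$
for every holomorphic or formal solution $S$ of {\rm(\ref{C3})}.
\end{lmm}

\pr
We take $u\in U_{[k]}$ and use induction on $k\in h+\N$. The vector $u$ is a
linear combination of the $e_j$ and of vectors $a[0]v$ and $a[-2]v$ of weight
$k$, with $a$ and $v$ homogeneous for $L[0]$. By (\ref{C3}), $S(a[0]v)=0$ and
$S(a[-2]v)=-\sum_{n\ge2}(2n-1)E_{2n}S(a[2n-2]v)$. The sum is finite, and
$a[2n-2]v$ has weight $k-2n$.
\prend

We recall the classical theorem on singular points of the first kind
\cite[Ch.~4, \S\S1--3]{CL}. Let $A(q)$ be a $d\times d$ matrix holomorphic on
$|q|<1$, and consider
\begin{equation}\label{ode}
\theta s=A(q)s.
\end{equation}
Every solution holomorphic on $\CH$ is a finite sum of terms
$\tau^jq^\mu g(q)$, with $g$ holomorphic on $|q|<1$ and with distinct pairs
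$(j,\mu+\Z)$. Conversely, in every formal solution of this shape, with
$g\in\C[[q]]^d$, the series $g$ converge on $|q|<1$. Such an expansion is
determined by the function it represents.

We can now prove the main theorem.

\begin{thm}\label{main}
Let $V$ be rational and let $U$ satisfy condition $C_{[2,0]}$. Then every trace
function $S^I(u,\tau)$ converges to a holomorphic function on $\CH$, and
$$\bigoplus_{k=1}^r\CI(W^k)\longrightarrow C_1(U),\qquad
(I_1,\dots,I_r)\longmapsto\sum_kS^{I_k}$$
is an isomorphism of finite dimensional spaces. In particular, if
$\{I^{kj}\}_j$ is a basis of $\CI(W^k)$ for each $k$, then the $S^{I^{kj}}$
form a basis of $C_1(U)$.
\end{thm}

\pr
Apply Lemma \ref{finite} to the right side of (\ref{C4}) for
$u=e_1,\dots,e_d$. We get a system (\ref{ode}) which is satisfied by
$s=(S(e_1),\dots,S(e_d))^t$ for every holomorphic or formal solution $S$ of
(\ref{C3}) and (\ref{C4}). Since $s$ determines $S$, we have
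$\dim C_1(U)\le d$.

If $S$ is a formal solution, then $s$ converges. By Lemma \ref{finite} so does
every $S(u)$, and the sum lies in $C_1(U)$. If $S\in C_1(U)$, then $s$ has an
expansion in terms $\tau^jq^\mu g(q)$. By Lemma \ref{finite} so does every
$S(u)$, with the same finite set of pairs $(j,\mu)$. By uniqueness, these
expansions are linear in $u$ and define a formal solution. Thus $C_1(U)$ is
identified with the space of formal solutions, and Theorem \ref{formal}
applies.
\prend

\section{Modular invariance}

The last step is the usual one \cite{Zh,DLM2,Mi}. Let
$\ga=(\ga_{st})\in SL(2,\Z)$ and $J=\ga_{21}\tau+\ga_{22}$. We fix a
holomorphic logarithm of $J$ on $\CH$ and use it for all powers of $J$. Put
$$(S|\ga)(u,\tau)=J^{-k}S(u,\ga\tau)\qquad(u\in U_{[k]}),$$
and extend linearly in $u$.

\begin{thm}\label{modular}
If $S\in C_1(U)$, then $S|\ga\in C_1(U)$. Hence, under the hypotheses of
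Theorem \ref{main}, if $S_1,\dots,S_n$ is the basis of trace functions given
there, there are constants $\rho_{st}(\ga)$ such that
$$S_s(u,\ga\tau)=J^k\sum_t\rho_{st}(\ga)S_t(u,\tau)$$
for all $k$ and all $u\in U_{[k]}$.
\end{thm}

\pr
Write $(f|_k\ga)(\tau)=J^{-k}f(\ga\tau)$. We have $E_{2j}|_{2j}\ga=E_{2j}$ for
$j\ge2$, and $E_2(\ga\tau)=J^2E_2(\tau)-J\,\theta J$. The last formula and the
chain rule give
$$(\theta+kE_2)(f|_k\ga)=\bigl((\theta+kE_2)f\bigr)|_{k+2}\ga.$$
Let $a\in V_{[p]}$ and $u\in U_{[k]}$. Applying $|_{k+p-1}\ga$ and
$|_{k+p+1}\ga$ to the two equations (\ref{C3}) for $S$ gives the same equations
for $S|\ga$. Equation (\ref{C4}) reads
$$(\theta+kE_2)S(u)=S(L[-2]u)-\sum_{j\ge2}E_{2j}S(L[2j-2]u),$$
and applying $|_{k+2}\ga$ gives (\ref{C4}) for $S|\ga$.
\prend

Theorem 5.1 of \cite{Mi} is the case $\ga\tau=-1/\tau$. The automorphy factor
used there differs from $\tau^{-k}$ by a constant independent of $k$.

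\section{An example}

We recover the example which motivated \cite{Mi}. Let $V=L(\frac12,0)$ be the
Ising model, and let $e$ be a highest weight vector of $U=L(\frac12,\frac12)$.
Under the operators $L[n]$, the space $U$ is again the irreducible Virasoro
module with highest weight vector $e$ of weight $\frac12$, so
$L[-2]e=\frac34L[-1]^2e$. The space $C_{[2,0]}(U)$ contains $L[-n]U$ for $n=1$
and $n\ge3$. These $L[-n]$ span an ideal of $\bigoplus_{n\ge1}\C L[-n]$, so the
relation for $L[-2]e$ gives $U=\C e+C_{[2,0]}(U)$. It also gives
$S(L[-2]e)=0$ for $S\in C_1(U)$. The system (\ref{ode}) is therefore the single
equation
$$\theta S(e)=-\tfrac12E_2S(e),$$
whose solutions are the multiples of $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$.
By Theorem \ref{main}, a nonzero $I\in\CI(L(\frac12,\frac1{16}))$ has
$S^I\ne0$. Since $S^I(e)$ determines $S^I$, the function $S^I(e,\tau)$ is a
nonzero multiple of $\eta(\tau)$.

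\end{document}
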